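\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{An explicit converse to the Erd\H{o}s-Fuchs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit set $A\subseteq\N$ such that, for every $\varepsilon>0$,
\[
 \#\{(a,b)\in A^2:a+b\le N\}=\frac{\pi}{4}N+O\!\left(N^{1/4+\varepsilon}\right).
\]
This is the error term conjectured in the Gauss circle problem, and the
exponent $1/4$ is optimal by the Erd\H{o}s-Fuchs theorem. The earlier
constructions attaining it, beginning with Ruzsa's in 1997, are random.
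\end{abstract}

\maketitle

\section{Introduction}

Given an infinite subset $A$ of $\N=\{0,1,2,\ldots\}$, let $r_A(n)$ be the
number of ordered pairs $(a,b)\in A^2$ with $a+b=n$, and put
\[
 R_A(N)=\sum_{n\le N}r_A(n).
\]
The theorem of Erd\H{o}s and Fuchs \cite{EF}, in the sharper form due to
Jurkat and to Montgomery and Vaughan \cite{MV}, says that
\begin{equation}\label{eq:EF}
 R_A(N)=cN+o(N^{1/4})
\end{equation}
fails for every $A$ and every $c>0$.

The exponent in \eqref{eq:EF} cannot be raised. Ruzsa \cite{Ruzsa} showed that
a random perturbation of the squares has error term $O(N^{1/4}\log N)$, and Yang
and Zhao \cite{YZ} recently found a random model for which
\begin{equation}\label{eq:YZ}
 R_A(N)=\frac{\pi}{4}N+O\!\left(N^{1/4}\sqrt{\log N}\right).
\end{equation}

To our knowledge, no specific set has been proved to have error term
$O(N^{1/4+\varepsilon})$. The natural candidate is $\{n(n+1):n\in\N\}$. For this
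set $R_A(N)$ counts the points of $(\Z+\frac12)^2$ in a quarter disc, so one
faces the Gauss circle problem. There Huxley \cite{Huxley} reached the exponent
$131/416=0.3149\ldots$; see \cite{LY,CGZZ} for later work. The conjectured
exponent $1/4$ remains open.

In this paper we exhibit such a set. As in the work of Jain, Pham, Sawhney and
Zakharov \cite{JPSZ}, we call $A$ \emph{explicit} if a deterministic algorithm
decides whether $n\in A$ in time polynomial in $\log n$.

\begin{theorem}\label{thm:main}
The set $A$ defined in \eqref{eq:A} is explicit, and it satisfies
\begin{equation}\label{eq:main}
 R_A(N)=\frac{\pi}{4}N+O\!\left(N^{1/4}\Lambda(N)\right)
 \qquad\textrm{and}\qquad r_A(N)=O\bigl(\Lambda(N)\bigr),
\end{equation}
where, for an absolute constant $C$,
\[
 \Lambda(N)=\exp\!\left(C\,\frac{\log N\,\log\log\log N}{\log\log N}\right)=N^{o(1)}.
\]
\end{theorem}

We keep Ruzsa's idea of cutting $\N$ into blocks and placing the elements of $A$
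irregularly within each block. In \cite{Ruzsa,YZ} the blocks have squares as
endpoints. If one substitutes a specific sequence for the random variables
there, one meets exponential sums with the phases $h\sqrt{N-j^2}$ of the circle
problem. We take blocks of equal length over long ranges, which removes these
phases. The number of elements below an endpoint $u$ must then be an integer
close to $\sqrt u$, and the choice $\lfloor\sqrt u\rfloor$ would bring in the
equally awkward phases $h\sqrt u$.

The main new step is to write $\sqrt u$, up to a negligible error, as a sum of a
few terms, each depending on only a small proportion of the digits of $u$
(Lemma~\ref{lem:split}), and to round these terms separately. To treat one
rounding error we fix the digits on which its term depends. The sum over the
other digits then factors into short polynomial exponential sums, and Weil's
bound gives square-root cancellation (Lemma~\ref{lem:equi}).

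The closest explicit result is that of \cite{JPSZ}, who answered a question of
Erd\H{o}s by constructing a set with $1\le r_A(n)\le n^{o(1)}$. From them we
borrow the use of a mixed radix expansion with an algebraic construction in each
digit. We stress that $\Lambda(N)$ is much larger than $\sqrt{\log N}$, so
\eqref{eq:YZ} is the better bound if non-explicit sets are allowed, and that
Theorem~\ref{thm:main} gives no information on the circle problem itself. For
sums of more than two elements, see \cite{DP,GY} for random constructions and
\cite{Yan} for lower bounds.

\section{Preliminaries}

We write $e(z)=e^{2\pi iz}$. The fractional part of $z$ is $\{z\}$, its distance
from $\Z$ is $\|z\|$, and $\tau$ is the divisor function. The first lemma follows
from Weil's bound \cite[Theorem 5.38]{LN} by the usual completion of the sum.

\begin{lemma}[Weil's bound]\label{lem:Weil}
Let $p$ be a prime, and suppose that $\Phi\in\Z[t]$ has degree $n$ modulo $p$,
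where $2\le n<p$. If $J$ consists of at most $p$ consecutive integers, then
\[
 \Bigl|\sum_{t\in J}e\bigl(\Phi(t)/p\bigr)\Bigr|\le n\sqrt p\,(1+\log p).
\]
\end{lemma}

By a \emph{polygon} we mean a subset of $[0,1)^2$ cut out by at most two linear
inequalities, strict or not. We need the following variant of the
Erd\H{o}s-Tur\'an-Koksma inequality.

\begin{lemma}\label{lem:count}
Let $z_1,\ldots,z_L\in[0,1)^4$, let $Y\ge1$, and let $Q$ be a positive integer.
Suppose that
\[
 \Bigl|\sum_{n\le L}e(h\cdot z_n)\Bigr|\le Y\gcd(h_1,h_2,h_3,h_4,Q)
 \qquad(0\ne h\in\Z^4).
\]
If $\Omega=E\times E'\times\Pi$ with intervals $E,E'\subseteq[0,1)$ and a polygon
$\Pi$, then
\[
 \#\{n:z_n\in\Omega\}=L\vol(\Omega)+O\bigl(Y\tau(Q)\log^4(2L)\bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\eta=1/L$ and $V=[-\eta,\eta]^4$. Let $\Omega^+=\overline\Omega+V$, and let
$\Omega^-$ be the set of $z$ such that $z+V$ lies in the interior of $\Omega$.
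Each of $\Omega^\pm$ is empty or is a product of two intervals and a convex
region with $O(1)$ straight sides, and has volume $\vol(\Omega)+O(\eta)$.
Convolve $\ind_{\Omega^\pm}$ with the product of four triangular probability
densities on $[-\eta,\eta]$, and periodize the result. We obtain continuous
functions $\Psi^\pm$ with $\Psi^-\le\ind_\Omega\le\Psi^+$ on $[0,1)^4$.

The Fourier coefficients of $\Psi^\pm$ have the form
$c_1(h_1)c_2(h_2)c_3(h_3,h_4)$, where $c_j(0)\ll1$. For $h\ne0$ we have
\[
 c_1(h),\,c_2(h)\ll\frac{\min(1,|\eta h|^{-2})}{|h|},\qquad
 c_3(h)\ll\frac{\min(1,|\eta h|^{-2})}{|h|}\sum_{\theta}\frac1{1+|h\cdot\theta|}.
\]
The last bound comes from the divergence theorem, and $\theta$ runs over unit
vectors along the sides. Since
$\sum_{|h|\le R}(1+|h\cdot\theta|)^{-1}\ll R\log(2R)$ for $R\ge1$, the sums of
these two majorants over $h\ne0$ are $O(\log 2L)$ and $O(\log^22L)$ respectively.
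Replacing $h$ by $qh$ divides each majorant by at least $q$. Hence
\[
 \sum_{0\ne h\in q\Z^4}|\widehat{\Psi^\pm}(h)|\ll q^{-1}\log^4(2L).
\]
Expanding $\Psi^\pm$ in its Fourier series and grouping the frequencies by
$q=\gcd(h_1,\ldots,h_4,Q)$, we obtain
\[
 \sum_{n\le L}\Psi^\pm(z_n)=L\vol(\Omega^\pm)+O\bigl(Y\tau(Q)\log^4(2L)\bigr),
\]
and the lemma follows.
\end{proof}

Let $p_1<p_2<\cdots$ be the primes, and put $P_0=1$ and $P_k=p_1\cdots p_k$. By
Chebyshev's estimates, $p_k\asymp\log P_k\asymp k\log k$. Every $x\in\N$ has a
unique expansion
\[
 x=\sum_{i\ge1}x_iP_{i-1},\qquad 0\le x_i<p_i,
\]
and we call $x_i$ its $i$th \emph{digit}. We say that $x$ has \emph{level} $k$ if
$P_{k-1}\le x<P_k$. We fix a sufficiently large absolute constant $k_0$ and
consider only levels $k\ge k_0$. The notation
\[
 U\lesssim_kV\qquad\textrm{means}\qquad|U|\le(\log k)^{O(k)}V,
\]
with an absolute constant in the exponent. It absorbs fixed powers of $k$, of
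$p_k$, of $\log P_k$ and of $2^k$.

For a given level $k$, let $d$ be the largest integer with $d^d\le k$, so that
$d\asymp\log k/\log\log k$, and put $w=\lceil k/d^2\rceil$. We divide the digits
into $d^2$ groups, some of which may be empty. For $0\le j<d^2$ and $x$ of level
$k$, set
\[
 G_j=\{i\ge1:k-(j+1)w<i\le k-jw\},\qquad y_j=\sum_{i\in G_j}x_iP_{i-1}.
\]
Thus $x=\sum_jy_j$. Let $\mathcal I_k$ be the family of all
$I\subseteq\{1,\ldots,d^2-1\}$ with $|I|<2d$, and for $I\in\mathcal I_k$ define
\begin{equation}\label{eq:T}
 T_I(x)=\frac1{P_k^2}\sum_{J\subseteq I}(-1)^{|I\setminus J|}
 \Bigl\lfloor P_k^2\Bigl(y_0+\sum_{j\in J}y_j\Bigr)^{1/2}\Bigr\rfloor.
\end{equation}
The integer parts serve only to make $T_I(x)$ rational.

\begin{lemma}\label{lem:split}
We have $\#\mathcal I_k\le k^4$. For each $I\in\mathcal I_k$ there is a set $Z$
of indices with $\prod_{i\in Z}p_i\lesssim_k1$ such that, for $x$ of level $k$,
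the number $T_I(x)$ depends only on the digits $x_i$ with $i\in Z$. For all such
$x$,
\begin{equation}\label{eq:split}
 \Bigl|\sqrt x-\sum_{I\in\mathcal I_k}T_I(x)\Bigr|\le\frac1x.
\end{equation}
\end{lemma}

\begin{proof}
First, $\#\mathcal I_k\le(d^2)^{2d}\le k^4$. Take
$Z=G_0\cup\bigcup_{j\in I}G_j$. Then $|Z|\le2dw\le4k/d$, and
$p_k^{4k/d}\lesssim_k1$.

For an arbitrary $I\subseteq\{1,\ldots,d^2-1\}$, let $T_I^*$ be the expression
\eqref{eq:T} without the integer parts. By inclusion-exclusion, the sum of
$T_I^*$ over all these $I$ equals $\sqrt x$. If $|I|=n\ge1$, then $T_I^*$ is the
integral of the $n$th derivative of the square root function at
$y_0+\sum_{j\in I}t_j$, taken over $0\le t_j\le y_j$. Therefore
\[
 |T_I^*|\le n!\,y_0^{1/2-n}\prod_{j\in I}y_j.
\]
We have $y_0\ge P_k/p_k$, because $x_k\ge1$. Since the primes increase,
$P_i\le P_k^{i/k}$ for $i\le k$, and so $y_j\le P_k^{1-j/d^2}$. It follows that
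\[
 |T_I^*|\le\sqrt x\,\prod_{j\in I}\bigl(d^2p_kP_k^{-j/d^2}\bigr).
\]
If $|I|\ge2d$, then $\sum_{j\in I}j>2d^2$. Allowing also for the integer parts,
we find that the left side of \eqref{eq:split} is at most
\[
 \sqrt x\,(2d^2p_k)^{d^2}P_k^{-2}+4^{d^2}P_k^{-2}\le P_k^{-3/2+o(1)}.
\]
This proves \eqref{eq:split}, as $k_0$ is large.
\end{proof}

We now construct $A$. Let $s(k)$ be the least integer with
$P_{s(k)}\ge2^k\sqrt{P_k}$, and put $B_k=P_{s(k)}$. Then $4\le s(k)<k$, the
number $B_l$ divides $B_k$ for $l\le k$, and
\begin{equation}\label{eq:B}
 2^k\sqrt{P_k}\le B_k\le2^kp_k\sqrt{P_k}.
\end{equation}
A \emph{node} of level $k$ is a multiple $u$ of $B_k$ with $P_{k-1}\le u<P_k$.
The next node after $u$ is $u^+=u+B_k$, and $[u,u^+)$ is the \emph{block} of $u$.
The blocks partition $[u_0,\infty)$, where $u_0=P_{k_0-1}$.

In place of random variables we use the functions
\begin{equation}\label{eq:hash}
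 \omega(x)=\Bigl\{\sum_{i\ge1}\frac{f(x_i)}{p_i}\Bigr\},\qquad
 \xi(x)=\Bigl\{\sum_{i\ge1}\frac{g(x_i)}{p_i}\Bigr\},
\end{equation}
where
\[
 f(t)=t^5+t^2,\qquad g(t)=t^9+t^6.
\]
For a node $u$ of level $k$, define
\[
 F(u)=\sum_{I\in\mathcal I_k}\lfloor T_I(u)+\omega(u)\rfloor,\qquad
 m(u)=F(u^+)-F(u).
\]
Thus $F$ imitates the standard device of randomized rounding, term by term. Write
\begin{equation}\label{eq:sigma}
 \sigma_I(u)=\lfloor T_I(u)+\omega(u)\rfloor-T_I(u)
 =\ind_{\omega(u)\ge1-\{T_I(u)\}}-\{T_I(u)\},
\end{equation}
and
\[
 \sigma(u)=\sum_{I\in\mathcal I_k}\sigma_I(u),\qquad
 \gamma(u)=\sqrt{u^+}-\sqrt u.
\]
Lemma~\ref{lem:split} gives $|\sigma(u)|\le k^4$ and
\begin{equation}\label{eq:Fm}
 \begin{split}
 F(u)&=\sqrt u+\sigma(u)+O(1/u),\\
 m(u)&=\gamma(u)+\sigma(u^+)-\sigma(u)+O(1/u).
 \end{split}
\end{equation}
By \eqref{eq:B} we have $2^{k-1}\le\gamma(u)\le2^kp_k^{3/2}$. Since $k_0$ is
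large, $0<F(u_0)\le u_0$ and
\begin{equation}\label{eq:m}
 1\le m(u)\le3^k\le B_k.
\end{equation}
Finally, set
\begin{equation}\label{eq:A}
 \begin{split}
 A={}&\{0,1,\ldots,F(u_0)-1\}\\
 &\cup\bigcup_{u}\bigl\{u+\lfloor(u^+-u-m(u))\,\xi(u)\rfloor+j:0\le j<m(u)\bigr\},
 \end{split}
\end{equation}
where $u$ runs over all nodes. The block of $u$ contains $m(u)$ consecutive
integers of $A$, and exactly $F(u)$ elements of $A$ are smaller than $u$.

\section{Equidistribution estimates}

We begin by dealing with carries. For $s<l$, let $X(s,l)$ be the set of multiples
of $P_s$ in $[0,P_l)$. These are the integers whose digits vanish outside the
range $s<i\le l$. A \emph{box} is a subset of $X(s,l)$ obtained by confining each
digit in this range to an interval.

\begin{lemma}\label{lem:carry}
Suppose that $n$ functions of $x$ are given, each of the form $c+x$ or $c-x$ with
$c\in\N$. Then $X(s,l)$ can be partitioned into at most $(2n+1)^l$ boxes with the
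following property. On each box, each function $c\pm x$ is either negative
throughout, or is nonnegative throughout and has $i$th digit $c_i'\pm x_i$ for
all $i\ge1$, where the integers $c_i'$ do not depend on $x$.
\end{lemma}

\begin{proof}
In the addition of $c$ and $x$, the carry out of the $i$th place is $0$, equals
the incoming carry, or is $1$, according as $x_i$ is less than, equal to, or
greater than $p_i-1-c_i$. In the subtraction, the borrow behaves in the same way
with the threshold $c_i$. Cut the range of each digit into at most $2n+1$
intervals on which all $n$ comparisons have a fixed outcome. On the resulting
boxes every carry and every borrow is constant, which gives the assertion.
\end{proof}

The next lemma explains the choice of $f$ and $g$.

\begin{lemma}\label{lem:degree}
Let $p>9$ be a prime, and let $h,h',\alpha,\beta$ be integers with
$p\nmid\gcd(h,h')$. Modulo $p$, the degree of $hf(\alpha+t)+h'f(\beta-t)$ lies in
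$[2,5]$, and the degree of $hg(\alpha+t)+h'g(\beta-t)$ lies in $[6,9]$.
\end{lemma}

\begin{proof}
Both $f$ and $g$ have the form $t^n+t^{n-3}$ with $n$ odd. After translating $t$
we may assume that $\alpha=0$. The coefficients of $t^n$ and $t^{n-1}$ in the
polynomial under consideration are $h-h'$ and $nh'\beta$. If both vanish modulo
$p$, then $h\equiv h'\not\equiv0$ and $\beta\equiv0$, and the polynomial is
$2ht^{n-3}$.
\end{proof}

Our main estimate shows that rounding errors and positions behave like
independent random variables along the solutions of $u+v=M$.

\begin{lemma}\label{lem:equi}
Let $k_0\le l\le k$, and let $\mathcal U$ be a set of consecutive nodes of level
$k$. Let $M$ be an integer such that $v=M-u$ is a node of level $l$ for every
$u\in\mathcal U$. Let $a$ be one of the functions $1,\sigma(u),\sigma(u^+)$, and
let $b$ be one of the functions $1,\sigma(v),\sigma(v^+)$. Put $\delta=1$ if both
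are chosen to be $1$, and $\delta=0$ otherwise. Then, for every polygon $\Pi$,
\begin{equation}\label{eq:equi}
 \sum_{u\in\mathcal U}\Bigl(a\,b\,\ind_\Pi\bigl(\xi(u),\xi(v)\bigr)-\delta\area(\Pi)\Bigr)
 \lesssim_k1+\sqrt{P_l/B_k}.
\end{equation}
The same bound holds if the summand is multiplied by $\gamma(u)$, by $\gamma(v)$,
or by $\gamma(u)\gamma(v)$.
\end{lemma}

\begin{proof}
The functions $\gamma(u)$ and $\gamma(v)$ are monotone on $\mathcal U$ and are
$\lesssim_k1$. The last assertion therefore follows by partial summation from
\eqref{eq:equi}, applied to the initial segments of $\mathcal U$.

Write $s=s(k)$. Every summand in \eqref{eq:equi} is $\lesssim_k1$. If $l\le s$,
then $\#\mathcal U\le1$ and there is nothing more to prove, so let $l>s$. After
removing the two ends of $\mathcal U$, we may assume that $u^+$ has level $k$ and
$v^+$ has level $l$. Expanding $\sigma$, we may replace $a$ by $\sigma_I(u')$
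unless $a=1$, and $b$ by $\sigma_J(v')$ unless $b=1$. Here $I\in\mathcal I_k$,
$J\in\mathcal I_l$, $u'\in\{u,u^+\}$ and $v'\in\{v,v^+\}$. If $a=1$ we put
$u'=u$, and if $b=1$ we put $v'=v$.

Write $u=\min\mathcal U+x$. Then $x$ runs over the elements of $X(s,l)$ not
exceeding some $x^*$. Apply Lemma~\ref{lem:carry} to the five functions
$u,u',v,v'$ and $x^*-x$, and keep the boxes on which $x\le x^*$. Subdivide them
by fixing $x_i$ for every $i$ in the sets $Z$ that Lemma~\ref{lem:split} attaches
to $I$ and $J$. The number of boxes is $\lesssim_k1$. On each of them $T_I(u')$
and $T_J(v')$ are constant, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:fixed}
 \sigma_I(u')=\ind_E\bigl(\omega(u')\bigr)-|E|,\qquad
 \sigma_J(v')=\ind_{E'}\bigl(\omega(v')\bigr)-|E'|
\end{equation}
with intervals $E,E'$ depending only on the box.

Fix one such box, say $x_i\in J_i$ for $s<i\le l$, and put
\[
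 z(x)=\bigl(\omega(u'),\omega(v'),\xi(u),\xi(v)\bigr).
\]
By \eqref{eq:hash} and Lemma~\ref{lem:carry}, for $h\in\Z^4$ the sum over the box
factors:
\[
 \Bigl|\sum_xe\bigl(h\cdot z(x)\bigr)\Bigr|
 =\prod_{s<i\le l}\Bigl|\sum_{t\in J_i}e\bigl(\Phi_i(t)/p_i\bigr)\Bigr|,
\]
where, for certain integers $\alpha_i,\beta_i,\alpha_i',\beta_i'$,
\[
 \Phi_i(t)=h_1f(\alpha_i+t)+h_2f(\beta_i-t)+h_3g(\alpha_i'+t)+h_4g(\beta_i'-t).
\]
If $p_i$ divides every coordinate of $h$, we bound the $i$th factor by $p_i$.
Otherwise Lemma~\ref{lem:degree} shows that $\Phi_i$ has degree between $2$ and
$9$ modulo $p_i$, because the two ranges of degrees there are disjoint. In this
case Lemma~\ref{lem:Weil} applies. Hence the hypothesis of Lemma~\ref{lem:count}
holds with $Q=P_l$ and
\[
 Y=\prod_{s<i\le l}9\sqrt{p_i}\,(1+\log p_i)\lesssim_k\sqrt{P_l/B_k}.
\]

Insert \eqref{eq:fixed}, multiply out, and apply Lemma~\ref{lem:count} to each of
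the at most four resulting counts. The main terms cancel, against one another if
$\delta=0$ and against the term $\area(\Pi)$ if $\delta=1$. As
$\tau(P_l)\log^4(2P_l)\lesssim_k1$, the box contributes
$\lesssim_k\sqrt{P_l/B_k}$. Summation over the boxes proves \eqref{eq:equi}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $N$ is a large real number, $K$ is the level of
$\lfloor2N\rfloor$, and $\lesssim$ stands for $\lesssim_K$. Since
$K\asymp\log N/\log\log N$, a quantity that is $\lesssim1$ is $O(\Lambda(N))$ for
a suitable $C$. For $k\le K$ we have $P_k\lesssim N$ and $B_k\lesssim\sqrt N$.

For $a\in A$ in the block of a node $u$ of level $k$, put $a^*=u+B_k\xi(u)$. For
$a\in A$ with $a<u_0$, put $a^*=0$. By \eqref{eq:m} and \eqref{eq:A},
\begin{equation}\label{eq:move}
 |a-a^*|\le H:=4^K\qquad\textrm{if }\min(a,a^*)\le N.
\end{equation}
Let $\mu$ be the sum of unit masses at the points $a^*$ for $a\in A$, and define
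\[
 D(x)=\mu([0,x])-\sqrt x,\qquad S(N)=\#\{(a,b)\in A^2:a^*+b^*\le N\}.
\]

Suppose that $x=u+tB_k\le N$, where $u$ is a node of level $k$ and $0\le t<1$.
Then
\[
 \mu([0,x])=F(u)\ind_{\xi(u)>t}+F(u^+)\ind_{\xi(u)\le t},
\]
while $\sqrt x=\sqrt u+t\gamma(u)+O(B_k^2u^{-3/2})$. From \eqref{eq:B} and
\eqref{eq:Fm} we deduce that
\begin{equation}\label{eq:DW}
 D(x)-W(u,t)\lesssim x^{-1/2},
\end{equation}
where
\[
 W(u,t)=\sigma(u)\ind_{\xi(u)>t}+\sigma(u^+)\ind_{\xi(u)\le t}
 +\gamma(u)\bigl(\ind_{\xi(u)\le t}-t\bigr).
\]
In particular, $D(x)\lesssim1$ for $0\le x\le N$.

\begin{lemma}\label{lem:linear}
For $0\le y\le N$, we have
\[
 \int_0^yD(x)\,dx\lesssim N^{3/4}.
\]
\end{lemma}

\begin{proof}
The interval $[0,u_0)$, the block containing $y$, and the error in \eqref{eq:DW}
together contribute $\lesssim\sqrt N$. For $k_0\le k\le K$, let $\mathcal U_k$ be
the set of nodes of level $k$ with $u^+\le y$. The map
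$u\mapsto P_{k-1}+P_k-B_k-u$ permutes the nodes of level $k$, so we may use
Lemma~\ref{lem:equi} with $l=k$ and $b=1$. For each fixed $t$ it gives
\[
 \sum_{u\in\mathcal U_k}W(u,t)\lesssim\sqrt{P_k/B_k}.
\]
On integrating over $t$, we see that level $k$ contributes
$\lesssim\sqrt{P_kB_k}\lesssim N^{3/4}$. There are at most $K$ levels, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:bilinear}
We have
\[
 \int_{[0,N/2]}D(N-y)\,d\mu(y)\lesssim N^{1/4}.
\]
\end{lemma}

\begin{proof}
The atom at $0$ and the atom in the block containing $N/2$ contribute
$\lesssim1$. Every other atom in $[0,N/2]$ has mass $m(v)$ and lies at
$v+B_l\xi(v)$, where $v$ is a node of some level $l$ with $v^+\le N/2$. The point
$N-v-B_l\xi(v)$ exceeds $N/2$, so it lies in the block of a node $u$ of level
$k\ge l$. By \eqref{eq:Fm} and \eqref{eq:DW}, the integral differs by $\lesssim1$
from
\begin{equation}\label{eq:double}
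 \sum_{k_0\le l\le k\le K}\ \sum_{u,v}
 \bigl(\gamma(v)+\sigma(v^+)-\sigma(v)\bigr)\,\ind_{0\le t<1}\,W(u,t).
\end{equation}
Here $u$ and $v$ are nodes of levels $k$ and $l$ with $v^+\le N/2$, and
\[
 t=\frac{N-u-v-B_l\xi(v)}{B_k}.
\]
It suffices to show that the inner sum is $\lesssim\sqrt{B_k}$ for each $k$ and
$l$.

Suppose first that $P_l\le B_k$. Each $v$ gives at most one nonzero term, and by
\eqref{eq:B} the number of $v$ is at most $P_l/B_l\le\sqrt{P_l}\le\sqrt{B_k}$.
The trivial estimate is then enough.

Now suppose that $P_l>B_k$, and group the terms according to $M=u+v$. For a
nonzero term, $M$ is a multiple of $B_l$ in $(N-2B_k,N]$, so there are at most
$2B_k/B_l$ values of $M$. Fix one of them. The admissible $u$ are consecutive
nodes, and $t=\lambda(\xi(v))$, where $\lambda(\beta)=(N-M-B_l\beta)/B_k$. In the
coordinates $(\alpha,\beta)\in[0,1)^2$, consider the polygons
\[
 \Pi=\{0\le\lambda(\beta)<\alpha\},\qquad
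 \Pi'=\{\alpha\le\lambda(\beta)<1\},\qquad
 \Pi_z=\{z\le\lambda(\beta)<1\}.
\]
With all indicator functions evaluated at $(\xi(u),\xi(v))$, we have
\[
 \ind_{0\le t<1}\,W(u,t)=\sigma(u)\ind_\Pi+\sigma(u^+)\ind_{\Pi'}
 +\gamma(u)\Bigl(\ind_{\Pi'}-\int_0^1\ind_{\Pi_z}\,dz\Bigr).
\]
Substitute this in \eqref{eq:double} and apply Lemma~\ref{lem:equi} to every
term. Main terms arise only with the weight $\gamma(u)\gamma(v)$, and they cancel
because
\[
 \area(\Pi')=\int_0^1\area(\Pi_z)\,dz
\]
by Fubini's theorem. Each $M$ therefore contributes $\lesssim\sqrt{P_l/B_k}$.
Since $B_l\ge\sqrt{P_l}$, the inner sum in \eqref{eq:double} is
\[
 \lesssim\frac{B_k}{B_l}\sqrt{\frac{P_l}{B_k}}\le\sqrt{B_k},
\]
as required.
\end{proof}

\begin{proposition}\label{prop:S}
We have
\[
 S(N)-\frac{\pi}{4}N\lesssim N^{1/4}.
\]
\end{proposition}

\begin{proof}
If two numbers have sum at most $N$, then one of them is at most $N/2$. Thus
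\[
 S(N)=2\int_{[0,N/2]}\bigl(\sqrt{N-y}+D(N-y)\bigr)\,d\mu(y)-\mu([0,N/2])^2.
\]
Integration by parts gives
\[
 2\int_{[0,N/2]}\sqrt{N-y}\,d\mu(y)
 =2\sqrt{N/2}\;\mu([0,N/2])+\int_0^{N/2}\frac{\sqrt y+D(y)}{\sqrt{N-y}}\,dy.
\]
Using $\mu([0,N/2])=\sqrt{N/2}+D(N/2)$ and
$\int_0^{N/2}\sqrt{y/(N-y)}\,dy=(\frac\pi4-\frac12)N$, we arrive at the identity
\[
 S(N)-\frac{\pi}{4}N=-D(N/2)^2+\int_0^{N/2}\frac{D(y)}{\sqrt{N-y}}\,dy
 +2\int_{[0,N/2]}D(N-y)\,d\mu(y).
\]
The first term on the right is $\lesssim1$. The second is $\lesssim N^{1/4}$ by
Lemma~\ref{lem:linear} and integration by parts, and the third is
$\lesssim N^{1/4}$ by Lemma~\ref{lem:bilinear}.
\end{proof}

\begin{proposition}\label{prop:r}
For integers $N$, we have $r_A(N)\lesssim1$.
\end{proposition}

\begin{proof}
It is enough to count the solutions of $a+b=N$ with $a,b\in A$ and
$u_0\le b\le a$. Let $a$ and $b$ lie in the blocks of the nodes $u$ and $v$, and
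fix the levels $k\ge l$ of these nodes. By \eqref{eq:m}, we need only show that
$v$ takes $\lesssim1$ values.

Since $v\le b<v+B_l$, we have $B_l\lfloor a/B_l\rfloor=c-v$, where $c$ is
$B_l\lfloor N/B_l\rfloor$ or $B_l\lfloor N/B_l\rfloor-B_l$. Fix $c$. The $i$th
digit of $u$ is zero for $i\le s(k)$, and equals that of $c-v$ for $i>s(k)$. As
$B_l$ divides $u+v$, it follows from \eqref{eq:move} that
\begin{equation}\label{eq:near}
 \Bigl\|\xi(v)+\frac{B_k}{B_l}\,\xi(u)-\frac N{B_l}\Bigr\|\le\frac{2H}{B_l}.
\end{equation}
Apply Lemma~\ref{lem:carry} to $c-v$, with $v\in X(s(l),l)$ as the variable. On
each of the at most $3^l$ boxes with $c-v\ge0$, the quantity inside the norm is
congruent modulo $1$ to a constant plus
\begin{equation}\label{eq:CRT}
 \sum_{s(l)<i\le l}\frac{g(v_i)+n_i\,g(c_i'-v_i)}{p_i},
\end{equation}
where $n_i=0$ for $i\le s(k)$ and $n_i=B_k/B_l$ for $i>s(k)$.

The sum \eqref{eq:CRT} is an integer multiple of $B_l/P_l$, and
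$B_l/P_l\ge1/B_l$. Hence \eqref{eq:near} leaves at most $4H+1$ possibilities for
it modulo $1$. Each possibility determines the $i$th numerator modulo $p_i$ for
every $i$, by the Chinese remainder theorem. By Lemma~\ref{lem:degree}, there are
then at most $9$ choices for each digit $v_i$. In all, $v$ takes at most
$2\cdot3^l(4H+1)9^l\lesssim1$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:move},
\[
 S(N-2H)\le R_A(N)\le S(N+2H).
\]
Since $H\lesssim1$, Proposition~\ref{prop:S} yields the first estimate in
\eqref{eq:main}. The second is Proposition~\ref{prop:r}.

It remains to check that $A$ is explicit. Let $n\ge u_0$ have level $k$. The
primes up to $p_{k+1}=O(\log n)$, the node $u$ whose block contains $n$, the
digits of $u$ and $u^+$, and the rational numbers $\omega(u)$, $\omega(u^+)$ and
$\xi(u)$ can all be computed in time polynomial in $\log n$. By \eqref{eq:T} and
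Lemma~\ref{lem:split}, the computation of $F(u)$ and $F(u^+)$ requires $k^{O(1)}$
integer square roots of numbers with $O(\log n)$ bits. Formula \eqref{eq:A} then
gives the interval of integers that $A$ occupies in the block of $u$, and two
comparisons decide whether $n\in A$.
\end{proof}

\end{document}
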